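\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\I}{\mathbb I}
\newcommand{\K}{\mathbb K}
\newcommand{\X}{\mathbb X}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\Up}{\mathbf U^+}
\newcommand{\iH}{{}^\imath\widetilde{\mathcal H}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cT}{\mathcal T}
\newcommand{\co}{\mathcal O}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
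\newcommand{\bk}{\mathbf k}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coh}{coh}
\allowdisplaybreaks

\begin{document}

\title[Injectivity for $\imath$quantum loop algebras]
{$\imath$Quantum loop algebras and weighted projective lines:
injectivity from a single vertex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B37, 16E60.}
\keywords{Quantum symmetric pairs, $\imath$quantum loop algebras,
Hall algebras, Weighted projective lines, Shuffle algebras}

\begin{abstract}
Lu and Ruan proved that the split $\imath$quantum loop algebra of a
star-shaped graph of finite or affine type embeds in the $\imath$Hall algebra
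of a weighted projective line. We give a short elementary proof, by showing
that injectivity can be tested at one vertex of the graph. The proof applies
to every star-shaped graph, as Lu and Ruan expected the theorem to do.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Ringel \cite{Rin90} and Green \cite{Gr95} recovered the positive half of a
quantum group from the representations of a quiver over a finite field.
Replacing quivers by curves leads to Drinfeld's loop presentation \cite{Dr88}.
Kapranov \cite{Ka97} and Baumann--Kassel \cite{BK01} treated the projective
line, and Schiffmann \cite{Sch04} the weighted projective lines of Geigle and
Lenzing \cite{GL87}.

There is a parallel theory for Letzter's quantum symmetric pairs \cite{Let99}.
Lu and Wang realized $\imath$quantum groups inside $\imath$Hall algebras of
quivers \cite{LW22,LW23}, and found a loop presentation in split affine ADE
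type \cite{LW21}. This presentation defines an $\imath$quantum loop algebra
$\Ui$ for any simply-laced graph $\Gamma$. When $\Gamma$ is the star-shaped
graph of a weighted projective line $\X$, Lu and Ruan \cite{LR24a} constructed
a homomorphism $\Omega$ from $\Ui$ to the $\imath$Hall algebra $\iH(\X)$. In
type A its injectivity follows from a derived equivalence \cite{LRW23,LR24a}.

In \cite{LR24b}, Lu and Ruan proved that $\Omega$ is injective for $\Gamma$ of
finite or affine type, and predicted the same for all types. Their proof, the
only one we know of in that generality, constructs an inverse on the image. It
rests on Schiffmann's presentation of the composition algebra of $\X$
\cite[Theorem 5.2]{Sch04}, which is the source of the restriction on $\Gamma$.
To lift this presentation they determine the whole $\imath$Hall algebra of a
cyclic quiver, using reflection functors, Hall algebras of $2$-periodic
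complexes, and the results of Schiffmann and Hubery on cyclic quivers
(see \cite{Hu05}).

We give a proof that needs none of these and works for every star-shaped graph.
We show that a homomorphism out of $\Ui$ is injective as soon as the increasing
monomials in the generators at \emph{one} vertex stay independent over the
central torus. For $\Omega$ and the central vertex this is immediate, because
the images of these monomials have distinct direct sums of line bundles as
leading terms. Like \cite{LR24b}, we take the existence of $\Omega$ from
\cite{LR24a}. Beyond this we use only basic facts on sheaves on $\X$, the
standard basis and product formula of $\iH(\X)$, and the linear independence
of Hall--Littlewood polynomials. We do not recover the realization of the
$\imath$quantum loop algebra of $\mathfrak{gl}_n$, which \cite{LR24b} obtains
along the way.

The criterion is proved in three steps. First, the leading terms of the
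relations of $\Ui$ define an algebra $\Up$ that embeds in a shuffle algebra.
Second, by taking commutators with the imaginary root vectors, we turn any
nonzero element of an ideal into a linear recurrence satisfied by the products
$B_{i_1,k_1}\cdots B_{i_n,k_n}$ modulo that ideal. Third, the quadratic
relations move such a recurrence along the edges of $\Gamma$ to the chosen
vertex.

The statement of the first step is known. The shuffle algebra and the map to it
are due to Feigin--Odesskii \cite{FO01} and Enriquez \cite{En00}, and the
embedding is the simply-laced case of a theorem of Negu\c{t} \cite{Ne26}; see
\cite{NT24} for finite type. His proof uses a bialgebra pairing and the
combinatorics of words. We include a short direct proof, so that nothing here
depends on that theorem. It combines skew derivations, as in
\cite[Chapter 1]{Lus93}, with a freeness argument in the style of Milnor and
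Moore \cite{MM65}. The idea of looking at an extreme spectral parameter comes
from the right-negative monomials of Frenkel and Mukhin \cite{FM01}. The second
step uses the filtration by length, which is standard for $\imath$quantum groups
(see \cite{Ko14,LW21}), and the classical factorization of Hankel matrices. That
nonzero ideals are very large is also known for enveloping algebras of affine
and loop Lie algebras \cite{BS25,PS26}; we do not use these results.

Section~\ref{sec:prel} fixes notation, and Section~\ref{sec:main} states the main
theorem and the criterion. Section~\ref{sec:shuffle} carries out the first step.
The other two steps and the application to $\Omega$ are in Section~\ref{sec:inj}.

\section{Preliminaries}\label{sec:prel}

Throughout, $q$ is a prime power and $v=\sqrt q>1$. We write
$[m]=(v^m-v^{-m})/(v-v^{-1})$ and $[X,Y]_a=XY-aYX$.

\subsection{$\imath$Quantum loop algebras}

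Let $\Gamma$ be a finite connected graph without loops or multiple edges, with
vertex set $\I$ and Cartan matrix $(c_{ij})$. The following algebra is denoted by
${}^{\mathrm{Dr}}\widetilde{\mathbf U}^\imath_{|v=\sqrt q}$ in \cite{LR24a,LR24b}.

\begin{definition}[\cite{LW21}]
The $\Q(v)$-algebra $\Ui$ has central invertible generators $\K_i$ and $C$,
pairwise commuting generators $H_{i,m}$, and generators $B_{i,k}$, where
$i\in\I$, $m\ge1$, $k\in\Z$. The remaining relations are
\begin{gather}
[H_{i,m},B_{j,l}]=\frac{[mc_{ij}]}{m}\big(B_{j,l+m}-C^mB_{j,l-m}\big),
\label{eq:HB}\\
[B_{i,k},B_{j,l}]=0\qquad\text{if }c_{ij}=0,\label{eq:comm}\\
[B_{i,k},B_{j,l+1}]_{v^{-c_{ij}}}-v^{-c_{ij}}[B_{i,k+1},B_{j,l}]_{v^{c_{ij}}}
=\delta_{ij}\big(\rho_{i;k,l}+\rho_{i;l,k}\big),\label{eq:quad}
\end{gather}
and, if $c_{ij}=-1$,
\begin{align}\label{eq:serre}
&\Sym_{k_1,k_2}\big(B_{i,k_1}B_{i,k_2}B_{j,l}-[2]B_{i,k_1}B_{j,l}B_{i,k_2}
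+B_{j,l}B_{i,k_1}B_{i,k_2}\big)\\
&\quad=-\Sym_{k_1,k_2}\K_iC^{k_1}\Big([2]\sum_{p\ge0}v^{2p}C^{p+1}
[\Theta_{i,k_2-k_1-2p-1},B_{j,l-1}]_{v^{-2}}\notag\\
&\qquad\quad+[2]\sum_{p\ge1}v^{2p-1}C^p[B_{j,l},\Theta_{i,k_2-k_1-2p}]_{v^{-2}}
+[B_{j,l},\Theta_{i,k_2-k_1}]_{v^{-2}}\Big).\notag
\end{align}
Here $\Sym_{k_1,k_2}$ is the sum over both orders of $k_1,k_2$, we put
$\Theta_{i,m}=0$ for $m<0$, and
\begin{gather*}
(v-v^{-1})\sum_{m\ge0}\Theta_{i,m}u^m
=\exp\Big((v-v^{-1})\sum_{m\ge1}H_{i,m}u^m\Big),\\
\rho_{i;k,l}=\K_iC^k\big(v^{-2}\Theta_{i,l-k+1}-v^{-4}C\Theta_{i,l-k-1}\big).
\end{gather*}
\end{definition}

All we shall use about the right side of \eqref{eq:serre} is that each of its
terms has a single factor $B$. Extension of scalars affects neither injectivity
nor linear independence, so \emph{from now on all algebras are taken over $\C$}.

\subsection{Words}

Consider the commutative domains
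\[
\cT=\C[C^{\pm1},\K_i^{\pm1}\mid i\in\I],\qquad
\cA_i=\cT[H_{i,m}\mid m\ge1],\qquad
\cA=\cT[H_{i,m}\mid i\in\I,\ m\ge1],
\]
in which the symbols are independent variables. They map to $\Ui$, and we do not
assume that these maps are injective. For $m\ge1$, the element
$\Theta_{i,m}\in\cA_i$ is $H_{i,m}$ plus a polynomial in $H_{i,1},\dots,H_{i,m-1}$.

Let $\bi=i_1\cdots i_n$ be a word in $\I$, possibly empty. Its \emph{weight} is
$\alpha_{i_1}+\dots+\alpha_{i_n}$, where the $\alpha_i$ are the simple roots. To its
$a$-th letter we attach a variable $z_a$, said to have \emph{color} $i_a$. Define
an $\cA$-linear map $f\mapsto B_\bi[f]$ from
$\cA[z^{\pm1}]=\cA[z_1^{\pm1},\dots,z_n^{\pm1}]$ to $\Ui$ by
\[
B_\bi[Az^{\bk}]=A\,B_{i_1,k_1}\cdots B_{i_n,k_n}\qquad(A\in\cA,\ \bk\in\Z^n).
\]
When needed, a subscript lists the variables in the order of the letters.
Relation \eqref{eq:HB} gives
\begin{equation}\label{eq:tau}
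B_\bi[f]\,A=B_\bi[\tau_\bi(A)f]\qquad(A\in\cA),
\end{equation}
where $\tau_\bi$ is the $\cT[z^{\pm1}]$-algebra automorphism of $\cA[z^{\pm1}]$ with
\[
\tau_\bi(H_{i,m})=H_{i,m}-\sum_{a=1}^n\frac{[mc_{i,i_a}]}{m}
\big(z_a^m-C^mz_a^{-m}\big).
\]
Let $\Ui_{\le n}$ be the span of all $B_\bi[f]$ with $\bi$ of length at most $n$,
and put $\Ui_{\le-1}=0$. By \eqref{eq:tau}, these spaces form an exhaustive algebra
filtration of $\Ui$.

Let $\rho_i:\cT[x^{\pm1},y^{\pm1}]\to\cA_i$ be the $\cT$-linear map
$x^ky^l\mapsto\rho_{i;k,l}$. It satisfies
\begin{equation}\label{eq:rho}
\rho_i\big(f(x,y)\big)=\rho_i\big(f(C/y,y)\big).
\end{equation}
For $f\in\cT[x^{\pm1},y^{\pm1}]$, relation \eqref{eq:quad} reads
\begin{equation}\label{eq:swap}
B_{ij}\big[(y-v^{-c_{ij}}x)f\big]_{x,y}+B_{ji}\big[(x-v^{-c_{ij}}y)f\big]_{y,x}
=\delta_{ij}\,\rho_i\big(f(x,y)+f(y,x)\big).
\end{equation}

\subsection{Weighted projective lines}\label{subsec:wpl}

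Let $\X$ be a weighted projective line over $\mathbb F_q$, with weights
$p_1,\dots,p_t$ at $t$ distinct rational points, where $2\le t\le q$. Its
star-shaped graph has a central vertex $\star$ and $t$ branches
$[i,1],\dots,[i,p_i-1]$, with $[i,1]$ joined to $\star$.

We need the following facts from \cite{GL87}; see also \cite[\S2]{Sch04}. The
category $\coh(\X)$ is hereditary and Krull--Schmidt. Its Grothendieck group
$K_0(\X)$ has a basis consisting of $\widehat\co$,
$\delta=\widehat{\co(\vec c)}-\widehat\co$, and the classes of the simple sheaves
$S_{ij}$ with $1\le i\le t$ and $1\le j<p_i$. Here $\vec c$ is the canonical
element. Rank is additive, and a nonzero subsheaf of a line bundle has rank one.
The line bundles $\co(l\vec c)$ are pairwise non-isomorphic, and
\begin{equation}\label{eq:ext}
\Ext^1\big(\co(k\vec c),\co(l\vec c)\big)=0\qquad\text{for }k\le l.
\end{equation}

\subsection{$\imath$Hall algebras}\label{subsec:hall}

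The $\imath$Hall algebra $\iH(\X)$ is the twisted semi-derived Hall algebra of
$1$-periodic complexes in $\coh(\X)$. It can be described as follows
(\cite[Proposition 2.9]{LRW23} and \cite[Proposition 3.10]{LW23}). It contains the
group algebra of $K_0(\X)$, with basis $[K_\alpha]$, as a central subalgebra. Over
this subalgebra it is free on the isomorphism classes $[M]$ of sheaves, and
\begin{equation}\label{eq:hall}
[M]*[N]=v^{-\langle M,N\rangle}\sum_{f\in\Hom(M,N)}\sum_{[L]}
\frac{|\Ext^1(\Ker f,\Coker f)_L|}{|\Ext^1(\Ker f,\Coker f)|}\,
[L]*[K_{\widehat{\im f}}].
\end{equation}
Here $\langle\cdot,\cdot\rangle$ is the Euler form, and the subscript $L$ selects
the extensions with middle term $L$.

\section{The homomorphism $\Omega$ and the main result}\label{sec:main}

\subsection{The homomorphism $\Omega$}

Let $\Gamma$ be the graph of $\X$. By \cite[Theorem A]{LR24a}, there is an algebra
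homomorphism $\Omega:\Ui\to\iH(\X)$, defined over $\Q(v)$, with
\begin{equation}\label{eq:Omega}
\K_\star\mapsto[K_{\widehat\co}],\qquad
\K_{[i,j]}\mapsto[K_{\widehat{S_{ij}}}],\qquad
C\mapsto[K_\delta],\qquad
B_{\star,l}\mapsto\frac{-1}{q-1}[\co(l\vec c)].
\end{equation}
It sends $B_{[i,j],l}$ to $\frac{-1}{q-1}\widehat B_{[i,j],l}$, and
$\Theta_{i,m},H_{i,m}$ to $\widehat\Theta_{i,m},\widehat H_{i,m}$ for $i\in\I$.
These are the root vectors built from torsion sheaves in \cite{LR24a}. Their form
plays no role below.

\begin{theorem}\label{thm:main}
For every star-shaped graph $\Gamma$, the homomorphism $\Omega:\Ui\to\iH(\X)$ is
injective.
\end{theorem}

For $\Gamma$ of finite or affine type, this is the main theorem of \cite{LR24b}.

\subsection{A criterion for injectivity}

We deduce Theorem~\ref{thm:main} from a statement about $\Ui$ alone.

\begin{theorem}\label{thm:crit}
Let $\Gamma$ be any finite connected graph without loops or multiple edges, and let
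$\star$ be any vertex. Let $\phi$ be an algebra homomorphism defined on $\Ui$. If the
elements
\[
\phi(B_{\star,l_1}\cdots B_{\star,l_n}),\qquad n\ge0,\quad l_1<\dots<l_n,
\]
are linearly independent over $\cT$, acting through $\phi$, then $\phi$ is injective.
\end{theorem}

Both theorems are proved in \S\ref{subsec:end}. Until then $\Gamma$ need not be
star-shaped.

\section{Shuffle algebras and $\Up$}\label{sec:shuffle}

\subsection{The shuffle map}

Let $\cF$ be the free algebra on $e_{i,k}$ ($i\in\I$, $k\in\Z$), graded by weight.
For $f\in\C[z^{\pm1}]$, define $e_\bi[f]\in\cF$ in the same way as $B_\bi[f]$. Let
$\cI$ be the ideal generated by the left sides of
\eqref{eq:comm}--\eqref{eq:serre}, with $e$ in place of $B$, and put $\Up=\cF/\cI$.
In this section, references to \eqref{eq:comm}--\eqref{eq:serre} and \eqref{eq:swap}
mean their versions in $\Up$, with right side $0$.

For $\beta=\sum n_i\alpha_i$, take $n_i$ variables of each color $i$. Let
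$R_\beta\subset V_\beta$ be the Laurent polynomials and the rational functions in
these variables that are symmetric in each color. The rule
$g\cdot e_\bi[f]=e_\bi[gf]$ makes $\cF_\beta$ a finitely generated $R_\beta$-module.
The $m$-th power sum in the variables of color $i$ acts as the derivation
$e_{j,k}\mapsto\delta_{ij}e_{j,k+m}$, which preserves $\cI$. These power sums, for
$m\in\Z$, generate $R_\beta$. Hence $\Up_\beta$ is an $R_\beta$-module.

For variables $x,y$ of colors $i,j$, put $\zeta(x,y)=(x-v^{-c_{ij}}y)/(x-y)$. The
\emph{shuffle algebra} is $V=\bigoplus_\beta V_\beta$ with the associative product
\[
(F\bullet G)(Z)=\sum_{Z=Z'\sqcup Z''}F(Z')\,G(Z'')\prod_{x\in Z',\,y\in Z''}\zeta(x,y).
\]
The sum is over the splittings of the set of variables that match the weights of $F$
and $G$. Let $\Upsilon:\cF\to V$ be the homomorphism sending $e_{i,k}$ to
$z^k\in V_{\alpha_i}$. Then
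\begin{equation}\label{eq:Ups}
\Upsilon(e_\bi[f])=\Sym\Big(f\prod_{a<b}\zeta(z_a,z_b)\Big),
\end{equation}
where $\Sym$ is the sum over color-preserving permutations. In particular $\Upsilon$
is $R_\beta$-linear in weight $\beta$.

The map $\Upsilon$ kills $\cI$. For \eqref{eq:comm} this holds because $\zeta=1$, and
for \eqref{eq:quad} because
$(y-v^{-c_{ij}}x)\zeta(x,y)+(x-v^{-c_{ij}}y)\zeta(y,x)=0$. For \eqref{eq:serre}, let
$x_1,x_2$ have color $i$ and $y$ color $j$. Then
\begin{multline*}
\zeta(x_1,x_2)\big(\zeta(x_1,y)\zeta(x_2,y)-[2]\zeta(x_1,y)\zeta(y,x_2)
+\zeta(y,x_1)\zeta(y,x_2)\big)\\
=\frac{(v^{-1}-v)\,y\,(x_1-v^2x_2)(x_1-v^{-2}x_2)}{(x_1-x_2)(x_1-y)(x_2-y)}
\end{multline*}
is antisymmetric in $x_1,x_2$, so $\Sym$ kills its product with any symmetric function.

\begin{theorem}[Negu\c{t} \cite{Ne26}]\label{thm:shuffle}
The induced map $\Upsilon:\Up\to V$ is injective.
\end{theorem}

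We prove this in the rest of the section. Let $\Up_i\subset\Up$ be the subalgebra
generated by the $e_{i,k}$, $k\in\Z$. Put $S=\Upsilon(\Up)$ and $S_i=\Upsilon(\Up_i)$.

\subsection{Rank one subalgebras}

\begin{lemma}\label{lem:rankone}
The map $\Upsilon:\Up_i\to S_i$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $e_k=e_{i,k}$. Relation \eqref{eq:quad} gives $e_ke_{k+1}=v^{-2}e_{k+1}e_k$ and
\[
e_ke_{l+1}=v^{-2}e_{l+1}e_k+v^{-2}e_{k+1}e_l-e_le_{k+1}\qquad(k<l).
\]
Use induction on $\sum k_a^2$, and then on the number of pairs $a<b$ with $k_a<k_b$.
It shows that the monomials $e_{k_1}\cdots e_{k_n}$ with $k_1\ge\dots\ge k_n$ span
$\Up_i$. Take finitely many of these, of length $n$, and multiply their images
\eqref{eq:Ups} by a large power of $z_1\cdots z_n$. We obtain nonzero multiples of
distinct Hall--Littlewood polynomials $P_\lambda(z_1,\dots,z_n;q^{-1})$, and these are
linearly independent \cite[III, \S\S1--2]{Mac95}.
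\end{proof}

\begin{lemma}\label{lem:free}
As a right $S_i$-module, $S$ is free on a basis of weight vectors.
\end{lemma}

\begin{proof}
For $F\in V_\beta$, single out a variable $u$ of color $i$ and expand at $u=0$:
\[
\partial F=\frac{F(Z,u)}{\prod_{x\in Z}\zeta(x,u)}=\sum_k(\partial_kF)\,u^k,
\qquad\partial_kF\in V_{\beta-\alpha_i}.
\]
If there is no such variable, put $\partial F=0$. Sorting the splittings by the part
that contains $u$ gives
\begin{equation}\label{eq:leibniz}
\partial(F\bullet G)=F\bullet\partial G+\partial F\bullet(\gamma G),\qquad
\gamma=\prod_y\frac{\zeta(u,y)}{\zeta(y,u)},
\end{equation}
where $y$ runs over the variables of $G$. The coefficients of the power series $\gamma$
are color-symmetric Laurent polynomials, and each $S_\beta$ is an $R_\beta$-module. By
induction on the weight, every $\partial_k$ therefore preserves $S$ and $S_i$.

Let $N=\sum_{r>0}S\bullet S_{r\alpha_i}$, and choose weight vectors $F_s\in S$ lifting a
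basis of $S/N$. By induction on the weight, they generate $S$ over $S_i$. Suppose that
$\sum_sF_s\bullet G_s=0$ is a nontrivial relation. We may assume that the $G_s\in S_i$
occurring in it are nonzero weight vectors. Let $G_1$ have the least weight, say
$d\alpha_i$. Since $\partial$ is injective on $V_{r\alpha_i}$ for $r>0$, some composite
$\partial'=\partial_{k_1}\cdots\partial_{k_d}$ sends $G_1$ to a nonzero scalar. By
\eqref{eq:leibniz},
\[
\partial'(F_s\bullet G_s)\equiv F_s\bullet\partial'G_s\pmod N,
\]
because in every other term the right factor still has positive weight. The right side
is a scalar multiple of $F_s$ if $G_s$ has weight $d\alpha_i$, and lies in $N$ otherwise.
So the $F_s$ are linearly dependent modulo $N$, a contradiction.
\end{proof}

\subsection{Supports}

A maximal ideal of $R_\beta$ is a \emph{configuration}: a multiset of nonzero complex
numbers, $n_i$ of them of color $i$. Consider the $R_\beta$-module
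\[
Q_{\beta,i}=\Up_\beta\Big/\sum_k\Up_{\beta-\alpha_i}e_{i,k}.
\]

\begin{lemma}\label{lem:support}
If a configuration in the support of $Q_{\beta,i}$ has an entry $x$ of color $i$, then it
also has an entry $vx$.
\end{lemma}

\begin{proof}
Let $\sigma(\bi)$ be the sum of the positions of the letter $i$ in $\bi$. It increases when
an $i$ moves to the right past a different letter. Let $Q^s\subset Q_{\beta,i}$ be spanned
by the $e_\bi[f]$ with $\sigma(\bi)\ge s$. For $s=\sigma(\bi)$, let $M_\bi$ be the image of
the map $f\mapsto e_\bi[f]$ in $Q^s/Q^{s+1}$. The support of $Q_{\beta,i}$ is the union of
the supports of the $M_\bi$.

We have $M_\bi=0$ if $\bi$ ends in $i$. By \eqref{eq:comm}, the same holds if $\bi$ has
consecutive letters $ij$ with $c_{ij}=0$. It also holds if $\bi$ has consecutive letters
$iij$ with $c_{ij}=-1$. Indeed, let $x,y$ be the variables of these two letters $i$. Any $f$
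can be written as $g+(y-v^{-2}x)g'$ with $g,g'$ symmetric in $x,y$, by taking
\[
g'=\frac{f(x,y)-f(y,x)}{(1+v^{-2})(y-x)}.
\]
Now $e_\bi[g]\in Q^{s+1}$ by \eqref{eq:serre}, and $e_\bi[(y-v^{-2}x)g']=0$ by
\eqref{eq:swap}.

In every remaining word, each letter $i$ is directly followed by a neighbor of $i$. If
$i_a=i$, then \eqref{eq:swap} gives $e_\bi[(z_{a+1}-vz_a)f]\in Q^{s+1}$ for all $f$. So
$M_\bi$ is a quotient of $\C[z^{\pm1}]/(z_{a+1}-vz_a\mid i_a=i)$. This ring is finite over
$R_\beta$. Hence its support consists of the configurations that can be ordered so as to
satisfy these equations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shuffle}]
Let $T$ be the kernel, and suppose that $\beta$ is a minimal weight with $T_\beta\ne0$.
Then $\beta\ne0$. Choose a configuration in the support of the $R_\beta$-module $T_\beta$,
and let $i$ be the color of an entry of largest absolute value.

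By Lemmas~\ref{lem:rankone} and \ref{lem:free}, the surjection $\Up\to S$ splits as a map of
right $\Up_i$-modules. Therefore $T\cap\sum_k\Up e_{i,k}=\sum_kTe_{i,k}$, which vanishes in
weight $\beta$ by minimality. Thus $T_\beta$ embeds in $Q_{\beta,i}$, and our configuration
lies in the support of $Q_{\beta,i}$. Since $v>1$, this contradicts Lemma~\ref{lem:support}.
\end{proof}

\section{Injectivity for arbitrary type}\label{sec:inj}

\subsection{Hankel determinants}

Let $\Lambda$ be the unital algebra of operators on $\Ui$ generated by the commuting
derivations $\ad H_{i,m}$. It preserves every two-sided ideal.

\begin{lemma}\label{lem:hankel}
Let $\beta=\sum n_j\alpha_j$ and $n=\sum n_j$. There is a nonzero $D\in\cT\otimes R_\beta$
with the following property. For each $g\in R_\beta$ without negative exponents, some
$L_g\in\Lambda$ satisfies
\[
L_g\big(B_\bi[f]\big)=
\begin{cases}
B_\bi[Dgf]&\text{if $\bi$ has weight }\beta,\\
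0&\text{otherwise},
\end{cases}
\]
for all words $\bi$ of length at most $n$ and all $f\in\cA[z^{\pm1}]$.
\end{lemma}

\begin{proof}
Let $E$ be the adjacency matrix of $\Gamma$. For $m\ge1$,
\begin{equation}\label{eq:cartan}
\text{the matrix }\big([mc_{ij}]\big)_{i,j}=[m]\big((v^m+v^{-m})\mathrm{Id}-E\big)
\text{ is invertible.}
\end{equation}
Indeed, the eigenvalues of $E$ are algebraic integers, while
$(v^m+v^{-m})^2=q^m+2+q^{-m}$ is not.

Fix a color $j$. For any word $\bi$, let $x_1,\dots,x_r$ be its variables of color $j$. By
\eqref{eq:HB} and \eqref{eq:cartan}, some linear combination of the $\ad H_{i,m}$,
independent of $\bi$, acts on $B_\bi[f]$ by multiplying $f$ by
$p_m=\sum_a(x_a^m-C^mx_a^{-m})$. So every polynomial in the $p_m$ is realized in this way by
an element of $\Lambda$. This applies to the $h_m$ defined by
\[
\sum_{m\ge0}h_mu^m=\exp\Big(\sum_{m\ge1}\frac{p_mu^m}{m}\Big)
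=\prod_{a=1}^r\frac{1-Cu/x_a}{1-x_au}.
\]
By partial fractions, $h_m=\sum_ab_ax_a^m$ for $m\ge1$, where
\[
b_a=\frac{\prod_{a'}\big(1-C/(x_ax_{a'})\big)}{\prod_{a'\ne a}(1-x_{a'}/x_a)}\ne0.
\]
Put $d=n_j$. For a partition $\lambda$ with at most $d$ parts, we get
\[
\big(h_{\lambda_s+d-s+t}\big)_{1\le s,t\le d}
=\big(x_a^{\lambda_s+d-s}\big)_{s,a}\cdot\operatorname{diag}(b_1,\dots,b_r)\cdot
\big(x_a^t\big)_{a,t}.
\]
The determinant of this matrix vanishes if $r<d$. If $r=d$, it equals
$D_j\,s_\lambda(x_1,\dots,x_d)$, where $s_\lambda$ is the Schur polynomial and $D_j\ne0$ is
the determinant for $\lambda=\varnothing$.

Put $D=\prod_jD_j$. If $g$ is a product of Schur polynomials, one for each color, let $L_g$
realize the product of the corresponding determinants. A word of length at most $n$ and
weight other than $\beta$ has fewer than $n_j$ letters $j$ for some $j$. So $L_g$ is as
required. The general case follows by linearity.
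\end{proof}

\subsection{From ideals to recurrences}

Fix a nonzero two-sided ideal $J\subset\Ui$. For a word $\bi$, put
\[
\Ann(\bi)=\big\{F\in\cA[z^{\pm1}]\ \big|\ B_\bi[Fz^\bk]\in J
\text{ whenever all $k_a$ are large enough}\big\}.
\]
This is an ideal of $\cA[z^{\pm1}]$. Multiplying on the right by $B_{j,l}$ shows that
$\Ann(\bi)\subset\Ann(\bi j)$ for every vertex $j$.

\begin{proposition}\label{prop:ann}
There is a word $\bi$ with $\Ann(\bi)\ne0$.
\end{proposition}

\begin{proof}
Let $\pi:\cA\otimes\cF\to\Ui$ be the $\cA$-linear map $e_\bi[f]\mapsto B_\bi[f]$. The right
sides of \eqref{eq:comm}--\eqref{eq:serre} have fewer factors $B$ than the left sides. Hence
\begin{equation}\label{eq:lower}
\pi(\cA\otimes\cI_\beta)\subset\Ui_{\le n-1}\qquad\text{if $\beta$ has height }n.
\end{equation}
Take $0\ne\eta\in J$, and let $n$ be minimal with $\eta\in\Ui_{\le n}$. Write
$\eta=\sum_\beta\pi(\xi_\beta)$ with $\xi_\beta\in\cA\otimes\cF_\beta$, the sum being over
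weights of height at most $n$. By \eqref{eq:lower}, there is a $\beta$ of height $n$ such
that $\xi=\xi_\beta$ does not lie in $\cA\otimes\cI_\beta$.

Clear denominators in \eqref{eq:Ups} by putting
$\Upsilon'=\prod_{a\ne b}(z_a-z_b)\cdot\Upsilon$. This gives an $\cA\otimes R_\beta$-linear
map $\cA\otimes\cF_\beta\to\cA\otimes R_\beta$. By Theorem~\ref{thm:shuffle} its kernel is
$\cA\otimes\cI_\beta$, so $X=\Upsilon'(\xi)$ is nonzero.

Let $\bi$ be any word of weight $\beta$, and let all $k_a\ge0$. Then
$g=\Upsilon'(e_\bi[z^\bk])$ has no negative exponents. The element $e_\bi[Xz^\bk]-g\xi$ is
sent by $\Upsilon'$ to $Xg-gX=0$. By \eqref{eq:lower}, its image under $\pi$ lies in
$\Ui_{\le n-1}$, and so is killed by $L_1$. Lemma~\ref{lem:hankel} now gives
\[
B_\bi[DXz^\bk]=L_1\big(B_\bi[Xz^\bk]\big)=L_1\big(\pi(g\xi)\big)=\pi(Dg\xi)=L_g(\eta)\in J.
\]
Thus $0\ne DX\in\Ann(\bi)$.
\end{proof}

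\subsection{Moving a recurrence along the graph}

Call a word $\bi$ \emph{recurrent} if $\Ann(\bi)$ contains a nonzero element of
$\cT[z^{\pm1}]$. We write $j^r$ for the word consisting of $r$ letters $j$.

\begin{lemma}\label{lem:add}
Let $0\ne F\in\Ann(\bi)$. Then $\bj\bi$ is recurrent for some word $\bj$. If
$F\in\cA_i[z^{\pm1}]$ and $c_{ij}\ne0$, one can take $\bj=j^r$ for some $r\ge0$.
\end{lemma}

\begin{proof}
We use induction on the total degree $d$ of $F$ in the variables $H$. For $d=0$ there is
nothing to prove, so let $d>0$. Consider a new letter $j$ with variable $w$.

By \eqref{eq:rho}, the right side of \eqref{eq:swap} vanishes when $xy-C$ divides $f$. Moving
$j$ through $\bi$ one letter at a time, we obtain
\[
B_{j\bi}[Pf]_{w,z}=B_{\bi j}[P'f]_{z,w}\qquad\big(f\in\cA[z^{\pm1},w^{\pm1}]\big),
\]
where
\[
P=\prod_a(z_a-v^{-c_{j,i_a}}w)(z_aw-C),\qquad P'=\prod_a(v^{-c_{j,i_a}}z_a-w)(z_aw-C).
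\]
Since $P'F\in\Ann(\bi j)$, it follows that $PF\in\Ann(j\bi)$. On the other hand, multiplying
$B_\bi[Fz^\bk]$ on the left by $B_{j,l}$ and using \eqref{eq:tau} gives
$\tau_j(F)\in\Ann(j\bi)$, where $\tau_j$ acts on the coefficients of $F$. Hence
\[
P\cdot\big(F-\tau_j(F)\big)\in\Ann(j\bi).
\]

Let $F_d$ be the part of $F$ of degree $d$. Then $F-\tau_j(F)$ has degree at most $d-1$, and
its part of degree $d-1$ is
\[
\sum_{m\ge1}\frac{w^m-C^mw^{-m}}{m}\sum_{i'\in\I}[mc_{i'j}]\,
\frac{\partial F_d}{\partial H_{i',m}}.
\]
By \eqref{eq:cartan}, this is nonzero for some $j$. If $F\in\cA_i[z^{\pm1}]$, it is nonzero for
every $j$ with $c_{ij}\ne0$, and the coefficients of $F-\tau_j(F)$ again lie in $\cA_i$. In
both cases the induction hypothesis applies to $j\bi$.
\end{proof}

\begin{lemma}\label{lem:move}
If $\bi i$ is recurrent and $c_{ij}\ne0$, then $j^r\bi$ is recurrent for some $r\ge0$.
\end{lemma}

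\begin{proof}
Let $0\ne F(z,x)\in\Ann(\bi i)$ have coefficients in $\cT$, where $x$ belongs to the last
letter. Then $G=F(z,x)F(z,y)$ lies in $\Ann(\bi ii)$ and is symmetric in $x,y$. For symmetric
$f$, relation \eqref{eq:swap} says that $B_{ii}[(y-v^{-2}x)f]_{x,y}=\rho_i(f)$. Apply this to
the coefficients of $(xy)^NG$ as a Laurent polynomial in $z$. With \eqref{eq:tau} and
\eqref{eq:rho}, we get
\[
B_{\bi ii}\big[(y-v^{-2}x)(xy)^NGz^\bk\big]_{z,x,y}
=C^NB_\bi\big[\tau_\bi(\rho_i(G))\,z^\bk\big].
\]
The left side lies in $J$ when $N$ and all $k_a$ are large. So $\tau_\bi(\rho_i(G))$ lies in
$\Ann(\bi)\cap\cA_i[z^{\pm1}]$. By Lemma~\ref{lem:add}, it remains to show that $\rho_i(G)\ne0$.

The Laurent polynomial $F(z,C/y)F(z,y)=\sum_lG_l(z)y^l$ is nonzero and invariant under
$y\mapsto C/y$. Hence its top degree $d$ in $y$ is at least $0$. By \eqref{eq:rho},
\[
\rho_i(G)=\K_i\sum_{l\le d}G_l(z)\big(v^{-2}\Theta_{i,l+1}-v^{-4}C\Theta_{i,l-1}\big).
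\]
The coefficient of $H_{i,d+1}$ in this expression is $v^{-2}\K_iG_d(z)\ne0$.
\end{proof}

\subsection{Injectivity of $\Omega$}\label{subsec:end}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Suppose that $J=\Ker\phi$ is nonzero. By Proposition~\ref{prop:ann} and Lemma~\ref{lem:add},
some word $i_1\cdots i_n$ is recurrent. If $i_a\ne\star$, let $j_a$ be a neighbor of $i_a$
closer to $\star$; otherwise let $j_a=\star$. Then $c_{i_a,j_a}\ne0$, and $n$ applications of
Lemma~\ref{lem:move} give a recurrent word $j_1^{r_1}\cdots j_n^{r_n}$. Repeating this, we reach
a recurrent word $\star^r$ with $r\ge0$.

Take $0\ne F\in\Ann(\star^r)\cap\cT[z^{\pm1}]$ and $\bk=(N,2N,\dots,rN)$ with $N$ large. Every
monomial of $Fz^\bk$ has strictly increasing exponents. So $\phi(B_{\star^r}[Fz^\bk])=0$ is a
nontrivial $\cT$-linear relation of the kind excluded by hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
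By \eqref{eq:Omega} and \S\ref{subsec:wpl}, $\Omega$ identifies $\cT$ with the group algebra of
$K_0(\X)$. Hence $\iH(\X)$ is a free $\cT$-module on the classes $[M]$.

Let $N$ be a line bundle in \eqref{eq:hall}. The terms with $f\ne0$ have $\rk L=\rk M-1$. The
terms with $f=0$ have $\rk L=\rk M+1$, and they add up to $v^{-\langle M,N\rangle}[M\oplus N]$ if
$\Ext^1(M,N)=0$. By \eqref{eq:ext} and induction on $n$, for $l_1<\dots<l_n$ we have
\[
\Omega(B_{\star,l_1}\cdots B_{\star,l_n})\in
\C^\times\big[\co(l_1\vec c)\oplus\dots\oplus\co(l_n\vec c)\big]+\sum_{\rk M<n}\cT\,[M].
\]
These direct sums are pairwise non-isomorphic, by the Krull--Schmidt property. So the elements on
the left are linearly independent over $\cT$, and Theorem~\ref{thm:crit} applies.
\end{proof}

\begin{remark}
The argument never distinguishes finite, affine and indefinite type. It therefore confirms the
expectation in the closing remark of \cite{LR24b}. It also shows that any homomorphism
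$\Ui\to\iH(\X)$ satisfying \eqref{eq:Omega} is injective, however the root vectors on the
branches are chosen.
\end{remark}

\end{document}
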